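\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\mathbf d}
\newcommand{\bp}{\mathbf p}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Id}{\mathrm{Id}}
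\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$BC_2$ type matrix orthogonal polynomials]
{$BC_2$ type matrix orthogonal polynomials\\
and the corner of a unitary matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koelink and Liu associated two-variable matrix polynomials to the pair
$(\SU(m+2),\mathrm S(\U(2)\times\U(m)))$. They showed that these are
orthogonal for an explicit indecomposable weight, and are eigenfunctions
of an explicit symmetric second order operator. We give a short proof of
this theorem by working with the upper left $2\times2$ block of a unitary
matrix. A matrix spherical function is determined by a single entry, and
for the leading terms this entry is a monomial. The differential operator
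then follows from the Leibniz rule. No radial part, classification table or
computer algebra is needed.
\end{abstract}

\maketitle

\section{Introduction}

The zonal spherical functions of a complex Grassmannian of rank two belong
to the family of orthogonal polynomials of type $\mathrm{BC}_2$ introduced
by Koornwinder \cite{Koor74}. When the trivial representation of the
isotropy group is replaced by a larger one, the spherical functions become
matrix valued. In rank one this leads to matrix orthogonal polynomials, as
in the work of Koornwinder \cite{Koor85} and of Gr\"unbaum, Pacharoni and
Tirao \cite{GPT}. A framework for higher rank is due to van Pruijssen
\cite{vP} and to Koelink, van Pruijssen and Rom\'an \cite{KvPR}. See also
Pezzini and van Pruijssen \cite{PvP}, and Meereboer and Schl\"osser
\cite{MS} for the quantum setting.

For the pair $(\SU(m+2),\mathrm S(\U(2)\times\U(m)))$ and a polynomial
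representation of the factor $\U(2)$, the weight and the differential
operator were determined by Koelink and Liu \cite[Theorem~7.1]{KL}. Their
proof takes the spectrum from the tables of \cite{PvP}, which rest on the
theory of spherical varieties, and verifies the hypotheses of \cite{KvPR}.
It then builds leading terms from explicit vectors in tensor products.
Finally it derives the matrix valued radial part of the Casimir operator and
conjugates it by the leading terms, in trigonometric calculations supported
by computer algebra. Liu's extension to higher rank \cite{Liu} also proceeds
by tensor products and the radial part, and we know of no other proof.

In this paper we prove the theorem while staying on the group, and we
express everything in the upper left $2\times 2$ block $Z$ of a unitary
matrix $g$. The gain is that on the group a matrix spherical function is
determined by one of its entries. For the $r$-th leading term this entry is
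\[
g_{11}^{\,a-r}\;\bar g_{22}^{\,r}\;(\det Z)^{b+r},
\]
so the matrix differential operator is found by differentiating a monomial.
The spectrum follows from the Clebsch--Gordan formula, and the polynomials
exist by a dimension count. The weight is indecomposable because its range
along one boundary arc is spanned by a Vandermonde vector. Only the
classical facts listed in Subsection~\ref{ssec:setup} are used without
proof.

Several ideas are taken from earlier work. The leading terms are those of
\cite{KL}, where the idea is traced back to van Pruijssen. The use of Schur
orthogonality, of triangularity in the dominance order, and of the Leibniz
rule to separate a scalar factor from a leading term is common to
\cite{KvPR}, \cite{KL}, see also \cite{Liu}. The five functions occurring
in \eqref{eq:monomial} correspond to the five generators of the extended
weight monoid in \cite{PvP}. For scalar functions it is standard to compute
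images of the Casimir operator from its action on matrix entries, see
Bakry, Orevkov and Zani \cite{BOZ} and Bakry and Zribi \cite{BZ}. The
description of the fixed vectors in Section~\ref{sec:spectrum} is of a kind
familiar from Stiefel harmonics, see Gelbart \cite{Gel} for the orthogonal
group.

Section~\ref{sec:spectrum} determines the spectrum. The leading terms and
the polynomials are constructed in Section~\ref{sec:leading}, the weight is
treated in Section~\ref{sec:weight}, and the Casimir operator in
Section~\ref{sec:Casimir}. These are combined in Section~\ref{sec:MVOP} into
Theorem~\ref{thm:main}, which is the theorem of Koelink and Liu with a
constant and a sign corrected, see Remark~\ref{rmk:misprints}.
Section~\ref{sec:negative} is a supplement on the remaining representations
of $\U(2)$. References to \cite{KL} are to its arXiv text, and serve only
for comparison.

\subsection{General set-up}\label{ssec:setup}
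Let $m\geq2$, $n=m+2$ and $a,b\in\N=\{0,1,2,\dots\}$. We take $G=\U(n)$,
with normalised Haar measure $dg$, and the block diagonal subgroup
$K=\U(2)\times\U(m)$. For $g\in G$ put
\[
Z=Z(g)=\begin{pmatrix}g_{11}&g_{12}\\ g_{21}&g_{22}\end{pmatrix},
\qquad \De=\det Z .
\]
Let $V=\Sym^a\C^2$, with orthogonal basis $e_1^{a-k}e_2^k$,
$0\leq k\leq a$, and unit vector $v=e_1^a$. The restriction of
$\De^b\Sym^a(Z)$ to $K$ is an irreducible unitary representation $\pi$ on
$V$, of highest weight $\mu=(a+b,b,0,\dots,0)$.

The irreducible representations $(\pi_\la,V_\la)$ of $G$ are labelled by
$\la=(l_1\geq\dots\geq l_n)\in\Z^n$. We put $|\la|=\sum_jl_j$, and write
$\kappa\preccurlyeq\la$ if $\la-\kappa$ is a sum of positive roots. Let
$\cM_\la$ be the span of the matrix coefficients of $\pi_\la$, and
$\cM_{\preccurlyeq\la}=\bigoplus_{\kappa\preccurlyeq\la}\cM_\kappa$.
Besides Schur orthogonality and the Clebsch--Gordan formula we use three
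classical facts.

\begin{enumerate}[(F1)]
\item The algebra of polynomials in the functions $g_{ij}$, $\bar g_{ij}$ on
$G$ is $\bigoplus_\la\cM_\la$, and
$\cM_{\preccurlyeq\la}\cM_{\preccurlyeq\la'}\subset
\cM_{\preccurlyeq\la+\la'}$. Let $X_{\al\be}$ be the complex left invariant
vector fields given by the matrix units. The Casimir operator
$\Om=\sum_{\al,\be}X_{\al\be}X_{\be\al}$ acts on $\cM_\la$ as the scalar
\begin{equation}\label{eq:cla}
c_\la=\sum_{j=1}^n l_j(l_j+n+1-2j).
\end{equation}
See e.g.\ \cite{GW}.
\item As a representation of $\U(1)\times\U(n-1)$, $V_\la$ is the direct sum
of the $V_\kappa$ with
$l_1\geq\kappa_1\geq l_2\geq\dots\geq\kappa_{n-1}\geq l_n$, each taken once,
where $s\in\U(1)$ acts on $V_\kappa$ as $s^{|\la|-|\kappa|}$. See
\cite[\S 8.1]{GW}.
\item Under Haar measure, the eigenvalues $1\geq y_1\geq y_2\geq0$ of
$ZZ^\ast$ have a density proportional to
$(y_1-y_2)^2(1-y_1)^{m-2}(1-y_2)^{m-2}$. This is the integration formula
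\cite[Prop.~X.1.19]{Helg} for the Grassmannian, see also \cite[\S 3.3]{KS}.
\end{enumerate}

Let $E^\mu$ be the space of functions $\Phi\colon G\to\End(V)$ with entries
in $\bigoplus_\la\cM_\la$ such that
$\Phi(k_1gk_2)=\pi(k_1)\Phi(g)\pi(k_2)$ for $k_1,k_2\in K$. Its part with
entries in $\cM_\la$ is isomorphic to
$\Hom_K(V_\la,V)\otimes\Hom_K(V,V_\la)$. Let $P^+(\mu)$ be the set of $\la$
for which $\pi$ occurs in $V_\la$. By Proposition~\ref{prop:spectrum} below
it then occurs once. Hence the matrix spherical functions
\[
\Phi_\la(g)=\iota^\ast\pi_\la(g)\,\iota,\qquad \la\in P^+(\mu),\quad
\iota\in\Hom_K(V,V_\la)\text{ isometric},
\]
form a basis of $E^\mu$. By (F1) and Schur orthogonality,
\begin{equation}\label{eq:Schur}
\Om\Phi_\la=c_\la\Phi_\la,\qquad
\int_G\Tr\bigl(\Phi_\la\Phi_{\la'}^\ast\bigr)\,dg
=\de_{\la,\la'}\frac{(a+1)^2}{\dim V_\la}.
\end{equation}

\begin{remark}\label{rmk:SU}
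Nothing changes if $G$ and $K$ are intersected with $\SU(n)$, as in
\cite{KL}, where $\mu$ is written as $a\om_1+b\om_2$. Indeed, both groups
are generated by these intersections and the scalar matrices $\zeta$. An
irreducible representation of $\SU(n)$ containing the restriction of $\pi$
has central character $\zeta^{a+2b}$, so it has exactly one extension to $G$
in which every $\zeta$ acts in this way. The intertwiners and spherical
functions are therefore the same. The Casimir eigenvalues for $\SU(n)$ are
$c_\la-(a+2b)^2/n$, and this common shift cancels in \eqref{eq:PDE}.
\end{remark}

\section{Multiplicity freeness and the spectrum}\label{sec:spectrum}

Define the following elements of $\Z^n$:
\begin{gather*}
\nu_i=(a+b,\,b+i,\,0,\dots,0,\,-i),\qquad 0\leq i\leq a,\\
\la_1=(1,0,\dots,0,-1),\qquad \la_2=(1,1,0,\dots,0,-1,-1).
\end{gather*}

\begin{prop}\label{prop:spectrum}
The representation $\pi$ occurs at most once in each $V_\la$. The set
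$P^+(\mu)$ consists of the distinct weights
\[
\la(i,\bd)=\nu_i+d_1\la_1+d_2\la_2
=(a+b+d_1+d_2,\ b+i+d_2,\ 0,\dots,0,\ -d_2,\ -i-d_1-d_2)
\]
with $0\leq i\leq a$ and $\bd=(d_1,d_2)\in\N^2$.
\end{prop}

\begin{proof}
As $\pi$ is trivial on $\U(m)$, we have to decompose the space
$V_\la^{\U(m)}$ of fixed vectors under $\U(2)$. Apply (F2) twice. A
representation $V_\kappa$ of $\U(m+1)$ has a nonzero $\U(m)$-fixed vector
exactly when $\kappa=(\al,0,\dots,0,\be)$, and the vector is unique up to a
scalar. So $V_\la^{\U(m)}$ is zero unless $l_2\geq0\geq l_{n-1}$ and $l_j=0$
for $2<j<n-1$. In that case its character at $\diag(s_1,s_2)$ is
\[
\sum_{\al=l_2}^{l_1}\ \sum_{\be=l_n}^{l_{n-1}}
s_1^{|\la|-\al-\be}s_2^{\al+\be}
=\Bigl(\sum_{\al=l_2}^{l_1}s_1^{l_1+l_2-\al}s_2^\al\Bigr)
\Bigl(\sum_{\be=l_n}^{l_{n-1}}s_1^{l_{n-1}+l_n-\be}s_2^\be\Bigr).
\]
The factors are the characters of $\U(2)$ with highest weights $(l_1,l_2)$
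and $(l_{n-1},l_n)$. By the Clebsch--Gordan formula the product is
multiplicity free, with highest weights
\[
(l_1+l_{n-1}-d_1,\ l_2+l_n+d_1),\qquad
0\leq d_1\leq\min(l_1-l_2,\ l_{n-1}-l_n).
\]
Put $d_2=-l_{n-1}\geq 0$ and $i=l_{n-1}-l_n-d_1$. The displayed weight is
$(a+b,b)$ exactly when $\la=\la(i,\bd)$, and the two upper bounds on $d_1$
then read $i\leq a$ and $i\geq0$. The remaining condition
$l_2=b+i+d_2\geq0$ holds since $b\geq0$.
\end{proof}

\section{The leading terms of the matrix spherical functions}
\label{sec:leading}

Left and right translations by $K$ act on $Z$ as $Z\mapsto u_1Zu_2$ with
$u_1,u_2\in\U(2)$. They preserve
\[
\psi_1=\Tr(ZZ^\ast)=y_1+y_2,\qquad \psi_2=|\De|^2=y_1y_2,
\]
and hence also Koornwinder's coordinates $x_1,x_2$, defined by
\begin{equation}\label{eq:x}
2\psi_1=x_1+2,\qquad 4\psi_2=1+x_1+x_2.
\end{equation}
With the adjugate $\adj X=(\Tr X)\Id-X$ of a $2\times2$ matrix, put
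\begin{equation}\label{eq:tZ}
\tZ=\psi_1Z-ZZ^\ast Z=Z\adj(Z^\ast Z)=\De\,(\adj Z)^\ast
=\De\begin{pmatrix}\bar g_{22}&-\bar g_{21}\\
-\bar g_{12}&\bar g_{11}\end{pmatrix}.
\end{equation}
By the first expression $\tZ$ transforms in the same way as $Z$. Therefore
\begin{equation}\label{eq:defQ}
\sum_{r=0}^a\binom ar\tau^r\,Q_r=\De^b\,\Sym^a(Z+\tau\tZ)
\end{equation}
defines elements $Q_0,\dots,Q_a$ of $E^\mu$, the \emph{leading terms}.

Since $m\geq2$, every matrix $Z=\diag(\cos t_1,\cos t_2)$ occurs as a
corner. For such $Z$, with $y_j=\cos^2t_j$, we have
$Z+\tau\tZ=Z\diag(1+\tau y_2,1+\tau y_1)$. So $Q_r$ is diagonal, with
\begin{equation}\label{eq:Qdiag}
(Q_r)_{k,k}=(\cos t_1)^{a+b-k}(\cos t_2)^{b+k}B_{r,k},
\end{equation}
where the matrix $B=(B_{r,k})_{r,k=0}^a$ is defined by
\begin{equation}\label{eq:defB}
\sum_{r=0}^a\binom ar\tau^rB_{r,k}=(1+\tau y_2)^{a-k}(1+\tau y_1)^k.
\end{equation}
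The numbers $\binom arB_{r,k}$ form the matrix of
$\Sym^a\left(\begin{smallmatrix}1&1\\ y_2&y_1\end{smallmatrix}\right)$ in
the monomial basis, whence
\begin{equation}\label{eq:detB}
\det B=(y_1-y_2)^{a(a+1)/2}\prod_{r=0}^a\binom ar^{-1}.
\end{equation}
By \eqref{eq:Qdiag} and \eqref{eq:detB}, in a relation
$\sum_rp_r(\psi_1,\psi_2)Q_r=0$ all $p_r$ vanish for $0<y_2<y_1<1$. Thus
\emph{the $Q_r$ are linearly independent over the polynomials in
$\psi_1,\psi_2$}.

\begin{lemma}\label{lem:entry}
A function $\Phi\in E^\mu$ is determined by its entry
$\Phi^\circ(g)=\langle\Phi(g)v,v\rangle$. For $Q_r$ this entry is
\[
q_r=g_{11}^{\,a-r}\,\bar g_{22}^{\,r}\,\De^{b+r}.
\]
\end{lemma}

\begin{proof}
We have $\Phi^\circ(k_1^{-1}gk_2)=\langle\Phi(g)\pi(k_2)v,\pi(k_1)v\rangle$,
and $\pi(K)v$ spans $V$. The entry of the right hand side of
\eqref{eq:defQ} is $\De^b(g_{11}+\tau\De\bar g_{22})^a$.
\end{proof}

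The function $g_{11}^\al\De^\be$ is the matrix coefficient of the highest
weight vector $e_1^{\otimes\al}\otimes(e_1\wedge e_2)^{\otimes\be}$, and
$g_{kl}^\al$ is a matrix coefficient of $\Sym^\al\C^n$. Complex conjugation
passes to the dual representation. So for $\al,\be\in\N$,
\begin{equation}\label{eq:types}
\begin{aligned}
g_{11}^\al\De^\be&\in\cM_{(\al+\be,\be,0,\dots,0)},\qquad&
g_{kl}^\al&\in\cM_{(\al,0,\dots,0)},\\
\bar\De^\be&\in\cM_{(0,\dots,0,-\be,-\be)},&
\bar g_{kl}^{\,\al}&\in\cM_{(0,\dots,0,-\al)}.
\end{aligned}
\end{equation}

\begin{prop}\label{prop:triangular}
For $\la=\la(i,\bd)$ put $Q_\la=\psi_1^{d_1}\psi_2^{d_2}Q_i$. As $\kappa$
runs over the elements of $P^+(\mu)$ with $\kappa\preccurlyeq\la$, the
$Q_\kappa$ and the $\Phi_\kappa$ are bases of the same space.
\end{prop}

\begin{proof}
By \eqref{eq:types} and (F1) we have $\psi_1\in\cM_{\preccurlyeq\la_1}$ and
\begin{equation}\label{eq:monomial}
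Q_\la^\circ=g_{11}^{\,a-i}\De^{b+i+d_2}\cdot\bar g_{22}^{\,i}\cdot
\bar\De^{d_2}\cdot\psi_1^{d_1}\in\cM_{\preccurlyeq\la}.
\end{equation}
Each $\Phi_\kappa^\circ$ lies in $\cM_\kappa$ and equals $1$ at the
identity. So only $\Phi_\kappa$ with $\kappa\preccurlyeq\la$ occur in the
expansion of $Q_\la$. It follows that the $Q_\kappa$,
$\kappa\preccurlyeq\la$, lie in the span of the $\Phi_\kappa$,
$\kappa\preccurlyeq\la$. Both families are linearly independent. They have
the same finite index set, since comparing first coordinates gives
\begin{equation}\label{eq:degree}
\la(i',\bd')\preccurlyeq\la(i,\bd)\quad\Longrightarrow\quad
d_1'+d_2'\leq d_1+d_2.
\end{equation}
Hence the spans agree.
\end{proof}

For a row vector $\bp=(p_0,\dots,p_a)$ of polynomials we write
$\bp\bQ=\sum_rp_r(x_1,x_2)Q_r$.

\begin{corollary}\label{cor:R}
The map $\bp\mapsto\bp\bQ$ is a bijection from $\C[x_1,x_2]^{a+1}$ onto
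$E^\mu$. In particular, for $\bd\in\N^2$ there is a unique matrix polynomial
$R_\bd$ with
\begin{equation}\label{eq:defR}
\Phi_{\la(i,\bd)}=\sum_{r=0}^aR_\bd(x_1,x_2)_{i,r}\,Q_r,
\qquad 0\leq i\leq a.
\end{equation}
It has total degree $d_1+d_2$, and the rows of all the $R_\bd$ form a basis
of $\C[x_1,x_2]^{a+1}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:triangular} the $Q_\la$ form a basis of $E^\mu$.
The transition to the $\Phi_\la$ is triangular and invertible, so $Q_\la$
occurs in $\Phi_\la$. The degree follows from this and \eqref{eq:degree}.
\end{proof}

\begin{remark}\label{rmk:same}
These are the polynomials of \cite{KL}. Indeed, \eqref{eq:defB} is the
generating function of the Krawtchouk polynomials, and gives
$B_{r,k}=y_2^rK_r(k;y_2/(y_2-y_1),a)$. So by \eqref{eq:Qdiag}, $Q_r$ is the
function $Q^\mu_{\nu_r}$ of \cite[Theorem~4.5]{KL}. The constant matrix
$L=R_{(0,0)}$ expands the $\Phi_{\nu_i}$ in the $Q_r$, see
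Remark~\ref{rmk:L} for its entries. Hence $P_\bd=R_\bd L^{-1}$ expands the
$\Phi_{\la(i,\bd)}$ in the $\Phi_{\nu_r}$, and $R_\bd=P_\bd L$ is the
definition \cite[(7.2)]{KL}.
\end{remark}

\section{The matrix weight}\label{sec:weight}

By \eqref{eq:x}, $x_1$ and $x_2$ are the sum and the product of $2y_1-1$ and
$2y_2-1$. So the triangle $0\leq y_2\leq y_1\leq1$ corresponds bijectively
to the compact region $I$ enclosed by the parabola $x_1^2=4x_2$ and its
tangents $1\pm x_1+x_2=0$. We have
\begin{equation}\label{eq:change}
\begin{aligned}
1-x_1+x_2&=4(1-y_1)(1-y_2),\qquad& 1+x_1+x_2&=4y_1y_2,\\
x_1^2-4x_2&=4(y_1-y_2)^2,& dx_1dx_2&=8(y_1-y_2)\,dy_1dy_2.
\end{aligned}
\end{equation}
The matrix part and the scalar part of the weight are
\begin{equation}\label{eq:defS}
\begin{gathered}
S^a=B\,\diag\bigl(y_1^{a-k}y_2^k\bigr)_{k=0}^a\,B^\ast,\\
w=(1-x_1+x_2)^{m-2}(1+x_1+x_2)^b(x_1^2-4x_2)^{1/2}.
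\end{gathered}
\end{equation}
Written out, $S^a$ is the Krawtchouk sum \cite[(5.3)]{KL} with $b=0$.
Interchanging $y_1$ and $y_2$ amounts to replacing $k$ by $a-k$, so $S^a$ is
a polynomial in $x_1,x_2$. For polynomial matrices $P,P'$ with $a+1$
columns, and in particular for row vectors, put
\[
\langle P,P'\rangle=\iint_IP\,S^a\,(P')^\ast\,w\;dx_1dx_2 .
\]

\begin{prop}\label{prop:isometry}
For $\bp,\bp'\in\C[x_1,x_2]^{a+1}$ we have
\[
\langle\bp,\bp'\rangle=\frac{2^{2m+2b}}{m^2(m^2-1)}
\int_G\Tr\bigl((\bp\bQ)(\bp'\bQ)^\ast\bigr)\,dg .
\]
\end{prop}

\begin{proof}
We have $\Tr(Q_iQ_j^\ast)=\psi_2^b\,S^a_{i,j}$. Indeed, both sides are
invariant under $Z\mapsto u_1Zu_2$, and for nonnegative diagonal $Z$ this is
\eqref{eq:Qdiag}. Let $\rho$ be the function displayed in (F3). By
\eqref{eq:change}, $w\,dx_1dx_2=2^{2m+2b}\psi_2^b\,\rho\,dy_1dy_2$. It
remains to note that the integral of $\rho$ over the triangle is
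\[
\frac12\int_0^1\!\!\int_0^1(s_1-s_2)^2(s_1s_2)^{m-2}\,ds_1ds_2
=\frac1{m^2-1}-\frac1{m^2}=\frac1{m^2(m^2-1)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:weight}
The matrix $S^a$ is positive semidefinite on $I$ and positive definite on
the interior of $I$, with
\[
\det S^a=\bigl(y_1y_2(y_1-y_2)^2\bigr)^{a(a+1)/2}
\prod_{r=0}^a\binom ar^{-2}.
\]
It is indecomposable, in the sense that for a constant matrix $T$
\[
TS^a=S^aT^\ast\text{ on }I\ \Longrightarrow\ T\in\R\,\Id,\qquad
TS^a=S^aT\text{ on }I\ \Longrightarrow\ T\in\C\,\Id .
\]
\end{prop}

\begin{proof}
The first sentence follows from \eqref{eq:defS} and \eqref{eq:detB}. For
$y_1=y_2=y\in(0,1]$ we have $B_{r,k}=y^r$, so that
\[
S^a=(a+1)y^a\,\eta_y\eta_y^\ast,\qquad \eta_y=(1,y,\dots,y^a)^t.
\]
If $TS^a=S^aT^\ast$, then $(T\eta_y)\eta_y^\ast=\eta_y(T\eta_y)^\ast$. This
says that $\eta_y$ is an eigenvector of $T$ with a real eigenvalue. Some
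eigenvalue occurs for infinitely many $y$, and any $a+1$ of the $\eta_y$
form a basis. Hence $T\in\R\,\Id$. If $T$ commutes with $S^a$, then so does
$T^\ast$, and the first case applies to the Hermitian matrices $T+T^\ast$
and $\sqrt{-1}\,(T-T^\ast)$.
\end{proof}

\section{The action of the Casimir operator}\label{sec:Casimir}

Put $\Ga(f,h)=\sum_{\al,\be}(X_{\al\be}f)(X_{\be\al}h)$. This expression is
symmetric in $f$ and $h$, it is a derivation in each of them, and
\begin{equation}\label{eq:Leibniz}
\Om(fh)=(\Om f)h+2\Ga(f,h)+f\,\Om h.
\end{equation}
We have $X_{\al\be}g_{ij}=g_{i\al}\de_{\be,j}$ and, since
$\bar g_{ij}=(g^{-1})_{ji}$, also
$X_{\al\be}\bar g_{ij}=-\bar g_{i\be}\de_{\al,j}$. Consequently
$\Ga(\bar f,\bar h)=\overline{\Ga(f,h)}$ and, using $gg^\ast=\Id$,
\begin{equation}\label{eq:Gaentries}
\Ga(g_{ij},g_{kl})=g_{kj}g_{il},\qquad
\Ga(\bar g_{ij},g_{kl})=-\de_{i,k}\de_{j,l}.
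\end{equation}
In the two lemmas below $q_{-1}=q_{a+1}=0$.

\begin{lemma}\label{lem:Omega}
We have
\begin{gather*}
\Om q_r=c_{\nu_r}q_r-2r(b+r)q_{r-1},\\
\Om x_1=2\bigl((m+2)x_1+2m-4\bigr),\qquad
\Om x_2=2\bigl((m-2)x_1+2+(2m+2)x_2\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
Let $f\in\cM_\kappa$ be a polynomial in the entries of $Z$, and let
$h\in\cM_{\kappa'}$ be a polynomial in their conjugates. By
\eqref{eq:Leibniz} and \eqref{eq:Gaentries},
\[
\Om(fh)=(c_\kappa+c_{\kappa'})fh-2\sum_{k,l=1}^2
\frac{\partial f}{\partial g_{kl}}\frac{\partial h}{\partial\bar g_{kl}}.
\]
Take $f=g_{11}^{a-r}\De^{b+r}$ and $h=\bar g_{22}^{\,r}$. By
\eqref{eq:types}, $\kappa$ and $\kappa'$ have disjoint supports and sum
$\nu_r$, so $c_\kappa+c_{\kappa'}=c_{\nu_r}$ by \eqref{eq:cla}. Only $k=l=2$
contributes to the sum, and $\partial\De/\partial g_{22}=g_{11}$. This gives
$\Om q_r$. Taking $fh=g_{kl}\bar g_{kl}$ and $fh=\De\bar\De$ gives
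\[
\Om\psi_1=2(m+2)\psi_1-8,\qquad \Om\psi_2=4(m+1)\psi_2-2\psi_1 .
\]
Now use $x_1=2\psi_1-2$ and $x_2=4\psi_2-x_1-1$.
\end{proof}

\begin{lemma}\label{lem:Gamma}
Put $\xi_1=x_1$ and $\xi_2=x_2+1$. Then for $j=1,2$
\[
\Ga(x_j,q_r)=\bigl(a\xi_j+2(b+r)(\xi_j-\psi_1)\bigr)q_r
-2(a-r)q_{r+1}-2r\psi_2\,q_{r-1},
\]
and
\begin{gather*}
\Ga(x_1,x_1)=2x_1^2-4x_2-4,\qquad \Ga(x_1,x_2)=2x_1(x_2-1),\\
\Ga(x_2,x_2)=-2x_1^2+4x_2^2+4x_2.
\end{gather*}
\end{lemma}

\begin{proof}
Let $f$ be a real valued polynomial in the entries of $Z$ and their
conjugates, and put $F=(\partial f/\partial\bar g_{kl})_{k,l=1}^2$. With
$\Ga(f,\cdot)$ applied entrywise, \eqref{eq:Gaentries} gives
$\Ga(f,Z)=ZF^\ast Z-F$. For $f=\psi_1$ we have $F=Z$, and for $f=\psi_2$ we
have $F=\tZ$. By \eqref{eq:tZ}, which also shows $Z\tZ^\ast=\psi_2\Id$, we
get $\Ga(\psi_1,Z)=(\psi_1-1)Z-\tZ$ and $\Ga(\psi_2,Z)=\psi_2Z-\tZ$. By
\eqref{eq:x} this means
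\begin{equation}\label{eq:key}
\Ga(x_j,Z)=\xi_jZ-2\tZ,\qquad j=1,2.
\end{equation}
The diagonal entries of \eqref{eq:key}, the second one conjugated, are
\[
\Ga(x_j,g_{11})=\xi_jg_{11}-2\De\bar g_{22},\qquad
\Ga(x_j,\bar g_{22})=\xi_j\bar g_{22}-2\bar\De g_{11}.
\]
Since $\Tr((\adj Z)\tZ)=\psi_1\De$, we also have
\[
\Ga(x_j,\De)=\Tr\bigl((\adj Z)\,\Ga(x_j,Z)\bigr)=2(\xi_j-\psi_1)\De .
\]
Applying the derivation $\Ga(x_j,\cdot)$ to
$q_r=g_{11}^{a-r}\bar g_{22}^{\,r}\De^{b+r}$ yields the first formula. In
the same way
\begin{align*}
\Ga(x_j,\psi_1)&=2\operatorname{Re}\Tr\bigl(Z^\ast\Ga(x_j,Z)\bigr)
=2\xi_j\psi_1-8\psi_2,\\
\Ga(x_j,\psi_2)&=2\operatorname{Re}\bigl(\bar\De\,\Ga(x_j,\De)\bigr)
=4(\xi_j-\psi_1)\psi_2 .
\end{align*}
By \eqref{eq:x} this gives $\Ga(x_j,x_1)=2\xi_j(x_1+2)-4(1+x_1+x_2)$ and
$\Ga(x_2,x_2)=2(2x_2-x_1)(1+x_1+x_2)-\Ga(x_2,x_1)$, which are the other
three formulas.
\end{proof}

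\section{The two-variable matrix orthogonal polynomials}\label{sec:MVOP}

With $\partial_j=\partial/\partial x_j$, define the scalar operator
\begin{align*}
D_0={}&(2x_1^2-4x_2-4)\,\partial_1^2+4x_1(x_2-1)\,\partial_1\partial_2
+(-2x_1^2+4x_2^2+4x_2)\,\partial_2^2\\
&+2\bigl((m+2)x_1+2m-4\bigr)\partial_1
+2\bigl((m-2)x_1+2+(2m+2)x_2\bigr)\partial_2 .
\end{align*}
Let $C_0,C_1,C_2$ be the square matrices, indexed by $0,\dots,a$, with
\begin{gather*}
(C_0)_{r,r}=c_{\nu_r},\qquad (C_0)_{r,r-1}=-2r(b+r),\\
(C_1)_{r,r}=2\bigl((a+b+r)x_1-2b-2r\bigr),\quad
(C_2)_{r,r}=2\bigl((b+r)(2x_2-x_1)+a(x_2+1)\bigr),\\
(C_j)_{r,r-1}=-r(1+x_1+x_2),\qquad (C_j)_{r,r+1}=-4(a-r),\qquad j=1,2,
\end{gather*}
and all other entries zero. For a polynomial matrix $P$ with $a+1$ columns
put
\[
PD=D_0P+(\partial_1P)\,C_1+(\partial_2P)\,C_2+P\,C_0 ,
\]
where $D_0$ acts entrywise.

\begin{theorem}[Koelink and Liu]\label{thm:main}
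Let $m\geq2$ and $a,b\in\N$, and let $R_\bd$, $\bd\in\N^2$, be the matrix
polynomials defined by \eqref{eq:defR}.
\begin{enumerate}[\upshape(i)]
\item With $H_\bd=\diag\bigl((a+1)^2/\dim V_{\la(i,\bd)}\bigr)_{i=0}^a$ we
have
\begin{multline}\label{eq:ortho}
\iint_IR_\bd\,S^a\,R_{\bd'}^\ast\;
(1-x_1+x_2)^{m-2}(1+x_1+x_2)^b(x_1^2-4x_2)^{1/2}\,dx_1dx_2\\
=\de_{\bd,\bd'}\,\frac{2^{2m+2b}}{m^2(m^2-1)}\,H_\bd .
\end{multline}
\item The weight is indecomposable. The matrix $S^a$ is positive
semidefinite on $I$, and positive definite on the interior of $I$.
\item With $\Lambda_\bd=\diag(c_{\la(i,\bd)})_{i=0}^a$ we have
\begin{equation}\label{eq:PDE}
R_\bd D=\Lambda_\bd R_\bd .
\end{equation}
\item The operator $D$ is symmetric:
$\langle PD,P'\rangle=\langle P,P'D\rangle$ for all matrix polynomials
$P,P'$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:misprints}
In the notation of \cite[Theorem~7.1]{KL} we have $D_0=R^0(\Om)$,
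$C_1=C_1^\mu$, $C_2=C_2^\mu$ and $C_0=\Lambda_0+S$, up to the shift in
Remark~\ref{rmk:SU}. Positivity on the boundary of $I$ has to be read as
semidefiniteness, by Proposition~\ref{prop:weight}. The arXiv text of that
theorem contains two misprints, which are corrected above. We have not
compared them with the journal version.

(i) The constant in \eqref{eq:ortho} is printed as
$2^{2m+2b-10}m^2(m^2-1)$. For $m=2$, $a=b=0$ and $\bd=\bd'=(0,0)$ this would
give $3/16$. The integral is
$\frac12\iint_{[-1,1]^2}(s_1-s_2)^2ds_1ds_2=4/3$, as in \eqref{eq:ortho}.

(ii) The terms with $C_1$ and $C_2$ are printed with a minus sign. For $a=0$
and $\bd=(1,0)$, the polynomial $R_\bd$ has degree one in $x_1$ and does not
involve $x_2$. Here $\Lambda_\bd-C_0=2(m+2)+2b$, while the coefficient of
$x_1$ in $D_0x_1\pm C_1$ is $2(m+2)\pm2b$. So the sign must be plus.
\end{remark}

\begin{proof}[Proof of (i) and (ii) in Theorem~\ref{thm:main}]
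By \eqref{eq:defR}, the map $\bp\mapsto\bp\bQ$ sends the $i$-th row of
$R_\bd$ to $\Phi_{\la(i,\bd)}$. So (i) follows from
Proposition~\ref{prop:isometry} and \eqref{eq:Schur}. Part (ii) is
Proposition~\ref{prop:weight}.
\end{proof}

\begin{proof}[Proof of (iii) and (iv) in Theorem~\ref{thm:main}]
For a polynomial $p$ in $x_1,x_2$, the chain rule and
Lemmas~\ref{lem:Omega} and~\ref{lem:Gamma} give
\[
\Om\bigl(p(x_1,x_2)\bigr)=\sum_{j,k=1}^2\Ga(x_j,x_k)\,\partial_j\partial_kp
+\sum_{j=1}^2(\Om x_j)\,\partial_jp=D_0p .
\]
By \eqref{eq:x}, the same lemmas say that
$2\Ga(x_j,q_r)=\sum_s(C_j)_{r,s}q_s$ and $\Om q_r=\sum_s(C_0)_{r,s}q_s$.
Hence \eqref{eq:Leibniz} gives
\[
\Om\Bigl(\sum_rp_rq_r\Bigr)
=\sum_r\Bigl((D_0p_r)q_r+2\sum_{j=1}^2(\partial_jp_r)\Ga(x_j,q_r)
+p_r\,\Om q_r\Bigr)=\sum_s(\bp D)_s\,q_s .
\]
The operator $\Om$ acts entrywise, and it preserves $E^\mu$ by
\eqref{eq:Schur}. By Lemma~\ref{lem:entry} we therefore have
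\[
\Om(\bp\bQ)=(\bp D)\bQ .
\]
Take for $\bp$ the $i$-th row of $R_\bd$. By \eqref{eq:Schur} and
Corollary~\ref{cor:R} we get $\bp D=c_{\la(i,\bd)}\bp$, which is (iii).
These rows form a basis of $\C[x_1,x_2]^{a+1}$, they are orthogonal by (i),
and the eigenvalues are real. So $D$ is symmetric on row vectors, and this
is (iv) entry by entry.
\end{proof}

\begin{remark}\label{rmk:L}
The entries of $L=R_{(0,0)}$ were not needed, but they are easily recovered.
By \eqref{eq:cla}, $c_{\nu_i}-c_{\nu_r}=2(i-r)(i+r+m+b)$, so \eqref{eq:PDE}
for $\bd=(0,0)$ reads
\[
(r+1)(b+r+1)L_{i,r+1}=(r-i)(i+r+m+b)L_{i,r}.
\]
Evaluating \eqref{eq:defR} at the identity gives $\sum_rL_{i,r}=1$. The
Chu--Vandermonde sum then yields
$L_{i,r}=(-1)^{i+r}\binom ir(m+b+i)_r(b+r+1)_{i-r}/(m)_i$ for $r\leq i$,
where $(x)_k=x(x+1)\cdots(x+k-1)$. This agrees with
\cite[Proposition~6.7]{KL}.
\end{remark}

\section{The case of negative $b$}\label{sec:negative}

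The representation $\pi$ makes sense for every $b\in\Z$. In \cite[\S 9]{KL}
the range $b\leq-a$ is reduced to $b\geq0$ by duality, and the range
$-a<b<0$ is left open. The argument above gives the orthogonality and the
differential equation in both ranges. We keep the formulas for $\nu_r$,
$c_{\nu_r}$, $S^a$, $w$ and $D$, and define $Q_r$ by \eqref{eq:defQ} on the
set $\De\neq0$. No claim about indecomposability is made here.

\begin{prop}
Let $b<0$ and $\ep_i=\max(0,-b-i)$, and now let $\la(i,\bd)$ stand for
$\nu_i+d_1\la_1+(d_2+\ep_i)\la_2$. Then Proposition~\ref{prop:spectrum}
holds for these weights, and \eqref{eq:defR} defines matrix polynomials
$R_\bd$ whose $r$-th column is divisible by $\psi_2^{\ep_r}$. They satisfy
\eqref{eq:ortho} and \eqref{eq:PDE}.
\end{prop}

\begin{proof}
The last condition in the proof of Proposition~\ref{prop:spectrum} now says
that the coefficient of $\la_2$ is at least $\ep_i$. By \eqref{eq:tZ} and
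\eqref{eq:defQ}, $Q_i$ is $\De^{b+i}$ times a polynomial function. So
$Q_\la=\psi_1^{d_1}\psi_2^{d_2+\ep_i}Q_i$ lies in $E^\mu$, and all exponents
in \eqref{eq:monomial} are nonnegative once $d_2$ is replaced by
$d_2+\ep_i$. The proof of Proposition~\ref{prop:triangular} therefore
applies, and gives the $R_\bd$.

At a point where $\De\neq0$, both sides of the formulas for $\Om q_r$ and
$\Ga(x_j,q_r)$, divided by $\De^b$, are polynomials in $b$. So these
formulas hold for all $b\in\Z$. The set $\De=0$ has measure zero, and the
proofs of Proposition~\ref{prop:isometry}, \eqref{eq:ortho} and
\eqref{eq:PDE} apply unchanged to the rows of the $R_\bd$.
\end{proof}

\end{document}
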